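# On two conjectures of Girard about tiny zero-sum subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf t(G)$ be the least length that forces a sequence over a finite Abelian group $G$ to contain a non-empty zero-sum subsequence of cross number at most $1$. Kleitman and Lemke proved that $\mathsf t(C_n)=n$. Girard conjectured two extensions: $\mathsf t(C_m\oplus C_n)=2m+n-2$ for $m\mid n$, and $\mathsf t(C_n^r)=\eta(C_n^r)$, where $\eta$ is the usual constant for short zero-sums. We disprove the second conjecture by showing that $\mathsf t(C_6^r)/\eta(C_6^r)$ grows exponentially with $r$. For the first, we prove that $\mathsf t(C_m\oplus C_n)\le \mathsf t(C_m\oplus C_m)+n-m$ as soon as $n/m$ exceeds an absolute constant. In that range, the conjecture is thereby reduced to the case $n=m$, and it holds unconditionally whenever $\sum_{p\mid m}1/p\le 1$.

## 1. Introduction

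Let $G$ be a finite Abelian group, written additively, and let $C_n$ denote a cyclic group of order $n$. We put $G_d=\{x\in G: dx=0\}$. For a sequence $S=(g_1,\dots,g_\ell)$ over $G$, we write $|S|=\ell$ for its length, $\sigma(S)$ for its sum, and
$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\operatorname{ord}(g_i)}$$
for its *cross number*. The set of sums of all subsequences of $S$, including the empty one, is $\Sigma(S)$. Deleting a subsequence $T$ from $S$ leaves $ST^{-1}$. The functions $\tau(n)$ and $\omega(n)$ count the divisors and the distinct prime divisors of $n$.

A non-empty zero-sum sequence $T$ is *tiny* if $\mathsf k(T)\le1$, and *short* if $|T|\le\exp(G)$. We denote by $\mathsf t(G)$, $\eta(G)$ and $\mathsf s(G)$ the least lengths that force, respectively, a tiny zero-sum subsequence, a short one, and one of length exactly $\exp(G)$. Clearly $\eta(G)\le\mathsf t(G)$ and $\eta(G)\le \mathsf s(G)$. For $m\mid n$, it is known [13, Theorem 5.8.3] that
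$$\eta(C_m\oplus C_n)=2m+n-2. \tag{1}$$

The invariant $\mathsf t(G)$ comes from a question of Erdős and Lemke on sums of divisors. Kleitman and Lemke [16] answered it by proving that $\mathsf t(C_n)=n$, and Chung [5] gave a second proof by graph pebbling. Geroldinger [12] showed that $\mathsf t(G)\le|G|$ for every $G$. Girard then found the order of magnitude of $\mathsf t(G)$ in bounded rank. We shall use parts of his work in the following form.

**Theorem 1.1** (Girard [14, Theorems 2.2 and 3.5 and the comments following them]). *Let $c_r$ be the least constant such that $\eta(C_n^r)\le c_r(n-1)+1$ for all $n$.*

1. *If $G$ has rank $r$ and exponent $n$, then $\mathsf t(G)\le 2c_r(n-1)+1$. In particular, $\mathsf t(C_m^2)\le 6m-5$.*
2. *A sequence over $C_n$ with no tiny zero-sum subsequence has cross number $O(\omega(n))$.*

The finiteness of $c_r$ is a theorem of Alon and Dubiner [1], and Han and Zhang [15] recently obtained $c_r\le\binom{2r}{r}$. Girard's paper ends with two conjectures on the exact value of $\mathsf t(G)$.

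**Conjecture 1** ([14]). *If $m\mid n$, then $\mathsf t(C_m\oplus C_n)=2m+n-2$.*

**Conjecture 2** ([14]). *For all $n,r\ge1$, one has $\mathsf t(C_n^r)=\eta(C_n^r)$.*

Conjecture 1 was proved in [14] when $m=n$ is a prime power. Gao and his collaborators have treated further groups $C_m^2$ under restrictions on the prime factors of $m$. For $1<m<n$, the cases we know of have $m\in\{2,3\}$, such as $C_2\oplus C_{2p}$ and $C_3\oplus C_{3p}$ with $p$ prime; see [9, 11] and the account in [20].

Conjecture 2 is immediate when $n$ is prime. Groups with $\mathsf t(G)>\eta(G)$ are known in every rank $r\ge3$ [9, 14], but they are not of the form $C_n^r$.

## 2. New results and plan of the paper

Our main theorem removes the dependence on $n$ from Conjecture 1, for all but finitely many values of $n/m$.

**Theorem 2.1.** *There is an absolute constant $K$ such that, for all $m\mid n$ with $n\ge Km$,*
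$$\mathsf t(C_m\oplus C_n)\le \mathsf t(C_m\oplus C_m)+n-m.$$

For $\eta$, the analogous inequality follows at once from the inductive method. For $\mathsf t$, that method must treat terms of different orders separately, and it loses a multiple of $m\,\tau(n/m)$ terms. We recover this loss by means of a structure theorem for long sequences.

**Corollary 2.2.** *Let $m\mid n$ and $n\ge Km$. If Conjecture 1 holds for $C_m\oplus C_m$, then it holds for $C_m\oplus C_n$. In particular, if $\sum_{p\mid m}1/p\le1$, where $p$ runs over primes, then*
$$\mathsf t(C_m\oplus C_n)=2m+n-2 .$$

The last condition holds for every $m$ with $\omega(m)\le2$, and for every odd $m$ with $\omega(m)\le 8$. We do not settle Conjecture 1 in full; the remaining cases are listed in Section 7.

Our second result is that Conjecture 2 is false, and by an exponential factor.

**Theorem 2.3.** *Let $n=2^a3^b$ with $a\ge b\ge1$. Then, for every $r\ge1$,*
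$$\frac{\mathsf t(C_n^r)}{\eta(C_n^r)}\ge\frac1{21\,n}\left(\frac98\right)^{\lfloor r/3\rfloor/3}.$$
*In particular, $\mathsf t(C_6^r)>\eta(C_6^r)$ for all $r\ge372$.*

The reason is that, in high rank, passing from modulus $3$ to modulus $6$ makes the Erdős–Ginzburg–Ziv constant exponentially smaller.

**Theorem 2.4.** *For every $r\ge1$, one has $\mathsf s(C_6^r)\le 65\cdot2^{r/3}\,\mathsf s(C_3^r)^{2/3}+1$.*

The inductive method only gives $\mathsf s(C_6^r)=O(\mathsf s(C_3^r))$. For recent lower bounds in even exponent, see [3, 8].

Theorems 2.3 and 2.4 are proved in Section 3, which is independent of the rest. Section 4 gives a covering result for subsequence sums in rank two. It is used in Section 5 to prove the structure theorem, from which Theorem 2.1 and Corollary 2.2 are deduced in Section 6. Section 7 discusses what remains open.

## 3. Short zero-sums in exponent six

Throughout this section, we write $s=\mathsf s(C_3^r)$ and $\beta=s/2^r$. A construction of Elsholtz [7] gives
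$$\beta\ge 2\,(9/8)^{\lfloor r/3\rfloor}. \tag{2}$$

*Proof of Theorem 2.4.* Let $G=C_6^r$, and let $S$ be a sequence over $G$ with no zero-sum subsequence of length $6$. Let $A$ be the set of values occurring in $S$, so that $|S|\le5|A|$.

Fix an integer $\Delta\ge2$. Choose a maximal family of disjoint $\Delta$-element subsets of $A$, each lying in a coset of $2G$, and let $L$ be their number. Since $2G$ has $2^r$ cosets,
$$|A|\le L\Delta+2^r\Delta .$$
By a *pair* we mean a two-element subset of one of these $L$ sets. There are $M=L\binom\Delta2$ pairs, and the sum of each one lies in $2G\simeq C_3^r$.

Distinct pairs with the same sum are disjoint, so three of them would form a zero-sum subsequence of length $6$. Hence each element of $2G$ is the sum of at most two pairs.

Call a set of three distinct pairs *bad* if their sums add up to $0$. Two members of a bad set must intersect. There are at most $M\Delta$ ways to choose two intersecting pairs, and then at most two choices for the third. So there are at most $2M\Delta$ bad sets.

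We now apply the deletion method. Keep each pair independently with probability $\theta=1/(2\sqrt\Delta)$, and remove one pair from each surviving bad set. For some outcome, the number of remaining pairs is at least
$$\theta M-2\theta^3M\Delta=\frac{M}{4\sqrt\Delta}.$$
Their sums form a sequence over $C_3^r$ with no zero-sum subsequence of length $3$. Thus $M<4s\sqrt\Delta$, and
$$L\Delta=\frac{2M}{\Delta-1}<\frac{16s}{\sqrt\Delta}.$$
Take $\Delta=\lceil4\beta^{2/3}\rceil\le5\beta^{2/3}$. Then $|A|\le(8+5)\beta^{2/3}2^r=13\cdot2^{r/3}s^{2/3}$, and the theorem follows. ∎

*Proof of Theorem 2.3.* Put $c=13\cdot2^{r/3}s^{2/3}$. The inequality $\mathsf s(C_u^r)-1\le c(u-1)$ holds for $u=6$ by Theorem 2.4, and for $u=2$ because $\mathsf s(C_2^r)=2^r+1$. It is preserved under products, by the standard estimate [1]
$$\mathsf s(C_{uv}^r)\le u\,(\mathsf s(C_v^r)-1)+\mathsf s(C_u^r).$$
As $n=2^{a-b}6^b$, we obtain $\eta(C_n^r)\le\mathsf s(C_n^r)\le cn$.

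For the lower bound we pass to a subgroup, as in [14, Section 6]. Let $T$ be a longest sequence over $C_3^r$ with no zero-sum subsequence of length $3$. Since $x+x+y=0$ forces $x=y$, every value in $T$ occurs exactly twice. Translate $T$ so that $0$ occurs, and delete both zeros. The resulting sequence has length $s-3$ and no short zero-sum subsequence. Therefore
$$\mathsf t(C_n^r)\ge\mathsf t(C_3^r)\ge\eta(C_3^r)\ge s-2\ge s/2 .$$
It follows that $\mathsf t(C_n^r)/\eta(C_n^r)\ge\beta^{1/3}/(26n)$, and (2) completes the proof. ∎

## 4. On subsequence sums in rank two

The next lemma uses the greedy growth of sumsets familiar from [1, 17], together with an averaging argument of the kind found in [6].

**Lemma 4.1.** *There is an absolute constant $C\ge1$ with the following property. Let $T$ be a sequence over a group of rank at most two and exponent dividing $e$. Then $T$ has a subsequence $Z$, with $|Z|\le Ce$, such that $\Sigma(Z)$ contains a coset of the subgroup generated by $TZ^{-1}$.*

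*Proof.* For a subsequence $Z$, let $\Lambda$ be the subgroup generated by $TZ^{-1}$, and let $\alpha(Z)$ be the largest density of $\Sigma(Z)$ in a coset of $\Lambda$. Enlarging $Z$ enlarges $\Sigma(Z)$ and shrinks $\Lambda$, so it cannot decrease $\alpha$. For the empty sequence, $\alpha\ge e^{-2}$.

Suppose that $\alpha=\alpha(Z)\le1/2$. Let $X\subseteq\Lambda$ be a translate of the part of $\Sigma(Z)$ in a densest coset, and put $\lambda(y)=|(X+y)\setminus X|$. The function $\lambda$ is subadditive.

Choose terms $a_1,\dots,a_j$ of $TZ^{-1}$ generating $\Lambda$, in such a way that each index
$$m_i=[\langle a_1,\dots,a_i\rangle:\langle a_1,\dots,a_{i-1}\rangle]$$
is at least $2$. Then $m_i\le e$ and $\prod m_i=|\Lambda|\le e^2$. Hence $j\le2\log_2e$, and all but the two largest $m_i$ are at most $e^{2/3}$. Put $r_i=\lceil\sqrt{2\alpha}\,m_i\rceil$ for the two largest (or for the only one, if $j=1$), and $r_i=m_i$ for the others.

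The sums $\sum c_ia_i$ with $0\le c_i<r_i$ are distinct, and there are at least $2\alpha|\Lambda|=2|X|$ of them. Since $\sum_{y\in\Lambda}|(X+y)\cap X|=|X|^2$, one of these sums $y$ satisfies $\lambda(y)\ge|X|/2$. It is a sum of at most
$$\phi(\alpha)=2e\sqrt{2\alpha}+2e^{2/3}\log_2e$$
generators. So $\lambda(a_i)\ge|X|/(2\phi(\alpha))$ for some $i$, and appending $a_i$ to $Z$ increases $\alpha$ by at least $\alpha/(2\phi(\alpha))$.

Consequently, $\alpha$ leaves the interval $(2^{-t-1},2^{-t}]$ after at most $2\phi(2^{-t})+1$ steps. Summing over $1\le t\le2\log_2e$, we find a subsequence $Z'$ of length $O(e)$ with $\alpha(Z')>1/2$.

The same argument, applied to $TZ'^{-1}$, gives a second subsequence $Z''$. Let $\Lambda$ now be generated by $T(Z'Z'')^{-1}$. Each of $\Sigma(Z')$ and $\Sigma(Z'')$ fills more than half of some coset of $\Lambda$. Their sum therefore contains a whole coset, and we take $Z=Z'Z''$. ∎

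We need to cover a subgroup rather than a coset, and to do so three times.

**Proposition 4.2.** *Let $B$ be a sequence over $C_m^2$. There is a subgroup $\Gamma$ containing all but at most $26Cm$ terms of $B$, and there are disjoint subsequences $Z_1,Z_2,Z_3$ of $B$, each of length at most $2Cm$, such that $\Sigma(Z_i)=\Gamma$ for $i=1,2,3$.*

*Proof.* For a subgroup $\Gamma\simeq C_{e_1}\oplus C_{e_2}$ with $e_1\mid e_2$, let $N(\Gamma)$ be the number of terms of $B$ in $\Gamma$. Choose $\Gamma$ maximizing $N(\Gamma)-13C(e_1+e_2)$. Comparison with $C_m^2$ shows that at most $26Cm$ terms lie outside $\Gamma$. We discard these terms, and may assume that $\Gamma\neq\{0\}$.

The two invariants of a subgroup of $\Gamma$ divide $e_1$ and $e_2$ respectively. The choice of $\Gamma$ therefore has two consequences:

- every proper subgroup of $\Gamma$ misses more than $6Ce_1$ terms;
- every subgroup of exponent less than $e_2$ misses more than $6Ce_2$ terms.

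Apply Lemma 4.1 three times in succession in $\Gamma/e_1\Gamma$. This gives disjoint subsequences $Y_1,Y_2,Y_3$, each of length at most $Ce_1$. The remaining terms still generate $\Gamma$, so each $\Sigma(Y_i)$ meets every coset of $e_1\Gamma$.

Next, apply the lemma three times in $\Gamma$ to the remaining terms. This gives $Y_1',Y_2',Y_3'$, each of length at most $Ce_2$. At most $6Ce_2$ terms have been used, so the unused ones generate a subgroup containing an element of order $e_2$. The cyclic group generated by such an element is a direct summand of $\Gamma$ with quotient $C_{e_1}$, and hence contains $e_1\Gamma$.

Thus each $\Sigma(Y_i')$ contains a coset of $e_1\Gamma$, and $Z_i=Y_iY_i'$ satisfies $\Sigma(Z_i)=\Gamma$. ∎

## 5. Long sequences with no tiny zero-sum subsequence

From now on, we let
$$G=C_m\oplus C_n,\qquad m\ge2,\qquad q=n/m,\qquad H=mG\simeq C_q .$$
The *weight* of a sequence $T$ over $G$ is the integer $w(T)=n\,\mathsf k(T)$. A non-empty zero-sum sequence is tiny exactly when its weight is at most $n$. Moreover, $|T|\le w(T)$, with equality if and only if all terms have order $n$.

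In this section, $o(\cdot)$ refers to $q\to\infty$, uniformly in $m$ and in the sequences involved. Recall that $\tau(q)=o(q)$.

A *block* is a non-empty sequence $U$ such that
$$|U|\le m,\qquad \sigma(U)\in H,\qquad \mathsf k(U)\le 1/\operatorname{ord}(\sigma(U)).$$
The following extraction is in the spirit of [14, Section 4].

**Lemma 5.1.** *Every sequence $T$ over $G$ has disjoint blocks covering all but at most $6m\tau(q)$ of its terms. In particular, it has at least $|T|/m-6\tau(q)$ disjoint blocks.*

*Proof.* For $d\mid q$, consider the terms $g$ with $\operatorname{ord}(mg)=d$. They lie in $G_{md}$, and $G_{md}/H_d\simeq C_m^2$. The order of the image $\bar g$ in this quotient divides $\gcd(\operatorname{ord}(g),m)=\operatorname{ord}(g)/d$.

By Theorem 1.1, any $6m$ such terms contain a subsequence $U$ whose image is a tiny zero-sum sequence. Then $|U|\le m$, $\sigma(U)\in H_d$ and $\mathsf k(U)\le1/d$, so $U$ is a block. It suffices to remove blocks repeatedly, for each $d$. ∎

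**Lemma 5.2.** *Let $T$ be a sequence over $C_q$ with no tiny zero-sum subsequence and $|T|\ge q-6\tau(q)$. Then some generator of $C_q$ occurs $q-o(q)$ times in $T$.*

*Proof.* For $d\mid q$, let $x_d$ be the number of terms of order $q/d$. Put $W=\lfloor\frac13\ln q\rfloor$. Since $\omega(q)=o(\ln q)$, Theorem 1.1 gives
$$\sum_{d>W}x_d\le\frac{q\,\mathsf k(T)}{W}=o(q).$$

Let $L$ be the least common multiple of the divisors $d\le W$ of $q$. Then $L\le4^W\le\sqrt q$. Put $u=q/L$.

For $d\le W$, any $L/d$ terms of order $q/d$ contain a non-empty subsequence with sum in the subgroup of order $u$. Its cross number is at most $1/u$. Any $u$ disjoint subsequences of this kind would yield a tiny zero-sum subsequence. Hence $\sum_{d\le W}\lfloor dx_d/L\rfloor<u$, and so
$$\sum_{d\le W}dx_d\le q+LW=q+o(q).$$
It follows that
$$x_1\ge2\sum_{d\le W}x_d-\sum_{d\le W}dx_d\ge q-o(q).$$

The $x_1$ terms of order $q$ have no non-empty zero-sum subsequence, since a minimal one would be tiny. By a theorem of Bovey, Erdős and Niven [4], a zero-sum free sequence over $C_q$ of length $\ell>q/2$ has a term of multiplicity at least $2\ell-q+1$. This proves the lemma. ∎

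We shall use the following observation twice.

$(\ast)$ *Let $1\le A\le N/2$. If some integers in $[1,N]$ have sum at least $A$, then a subfamily has sum in $[A,N]$.*

Indeed, either one of the integers is at least $A$, or the first partial sum to reach $A$ is less than $2A$.

The structure theorem is a rank-two relative of the inverse theorems for cyclic groups in [4, 18]. Its point is that the threshold $K$ does not depend on $m$.

**Theorem 5.3.** *There is an absolute constant $K\ge6$ with the following property. Let $q\ge K$, and let $S$ be a sequence over $G$ with $|S|\ge n$ and no tiny zero-sum subsequence. Then there exist a generator $h$ of $H$, a homomorphism $\chi:G\to\mathbb Z/n\mathbb Z$ with $\chi(h)=m$, and disjoint subsequences $R_1,\dots,R_{\lceil q/2\rceil},P$ of $S$, such that:*

1. *$\sigma(R_i)=h$ and $w(R_i)\le m$ for all $i$;*
2. *$|P|=2m$, and $\chi(g)=1$ for every term $g$ of $P$.*

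*Proof.* **Step 1: the generator $h$.** Apply Lemma 5.1 to $S$. The sums of the resulting blocks form a sequence over $H$ with no tiny zero-sum subsequence. Its length is at least $q-6\tau(q)$, and it is less than $q$ by the Kleitman–Lemke theorem. By Lemma 5.2, all but $o(q)$ of these blocks have the same sum $h$, which generates $H$.

Each block with sum $h$ has weight at most $m$. Together, these blocks have length at least $n-o(n)$ and weight at most $n$. Hence at least $n-o(n)$ terms of $S$ have order $n$.

Choose $\lceil q/2\rceil$ blocks $R_i$ with sum $h$, and let $R$ be their union. Let $B$ consist of the terms of order $n$ in $SR^{-1}$. Then $|B|\ge n/2-o(n)$.

**Step 2: sums that fall in $H$ are small multiples of $h$.** For a non-empty subsequence $U$ with $\sigma(U)\in H$, write $\sigma(U)=s(U)h$ with $1\le s(U)\le q$. We claim that every such subsequence $U$ of $SR^{-1}$ satisfies
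$$s(U)\le \frac{w(U)}m+6\tau(q). \tag{3}$$

We may assume that $w(U)\le m\,s(U)$, as (3) is clear otherwise. Every block $V$ also satisfies $w(V)\le m\gcd(s(V),q)\le m\,s(V)$. The sequence $S(RU)^{-1}$ has length at least $m\lfloor q/2\rfloor-|U|$. By Lemma 5.1, it contains at least $\lfloor q/2\rfloor-|U|/m-6\tau(q)$ disjoint blocks.

If (3) fails, the values of $s$ on these blocks and on $U$ add up to at least $\lfloor q/2\rfloor$. By $(\ast)$, some of them add up to a number $s_0\in[\lfloor q/2\rfloor,q]$. Adjoining $q-s_0$ of the $R_i$ gives a zero-sum subsequence of weight at most $mq=n$. This is a contradiction, and (3) is proved.

**Step 3: the homomorphism $\chi$.** Apply Proposition 4.2 to the image of $B$ in $G/H\simeq C_m^2$. We obtain a subgroup $\Gamma$ and disjoint subsequences $Z_1,Z_2,Z_3$ of $B$. Let $G'$ be the preimage of $\Gamma$ in $G$. For each $\gamma\in\Gamma$, choose a subsequence of $Z_i$ whose sum $z_i(\gamma)$ maps to $\gamma$.

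By (3), whenever $\gamma_1+\gamma_2+\gamma_3=0$, we have
$$z_1(\gamma_1)+z_2(\gamma_2)+z_3(\gamma_3)=sh\quad\text{with}\quad 0\le s\le6C+6\tau(q). \tag{4}$$
We turn this approximate additivity into a character by the Fourier argument used in linearity testing [2].

Write $\mathbf e(x)=\exp(2\pi \mathrm i x)$. Let $\Psi$ be the set of the $|\Gamma|$ characters $\psi$ of $G'$ with $\psi(h)=\mathbf e(1/q)$. The sum $\sum_{\psi\in\Psi}\psi(y)$ equals $|\Gamma|\,\mathbf e(s/q)$ if $y=sh$, and vanishes if $y\notin H$. Put
$$f_i(\psi)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\psi(z_i(\gamma)).$$
Expanding the sums and using (4), we obtain
$$\sum_{\psi\in\Psi}|f_i(\psi)|^2=1,\qquad \sum_{\psi\in\Psi}f_1(\psi)f_2(\psi)f_3(\psi)=1+o(1).$$

By the Cauchy–Schwarz inequality, some $\psi\in\Psi$ has $|f_1(\psi)|=1-o(1)$. Then $f_1=o(1)$ uniformly on the other characters, so their total contribution to the last sum is $o(1)$. Hence $|f_2(\psi)|=1-o(1)$ as well.

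For $i=1,2$, put $\zeta_i=f_i(\psi)/|f_i(\psi)|$. By Markov's inequality, $\psi(z_i(\gamma))=\zeta_i+o(1)$ for more than half of the elements $\gamma\in\Gamma$. Call these elements *$i$-typical*.

Extend $\psi$ to $G$, and write $\psi(y)=\mathbf e(\chi(y)/n)$. This defines a homomorphism $\chi:G\to\mathbb Z/n\mathbb Z$ with $\chi(h)=m$.

**Step 4: many terms satisfy $\chi=1$.** All but $O(m)=o(n)$ terms of $B$ lie in $G'$ and outside $Z_1Z_2Z_3$. Let $B'$ consist of $\lfloor n/4\rfloor$ such terms.

Let $V$ be a subsequence of $B'$, and let $v\in\Gamma$ be the image of $\sigma(V)$. There is a $1$-typical $\gamma$ such that $-\gamma-v$ is $2$-typical. By (3),
$$\sigma(V)+z_1(\gamma)+z_2(-\gamma-v)=sh\quad\text{with}\quad0\le s\le\frac{|V|}m+4C+6\tau(q).$$
Thus $\psi(\sigma(V))\zeta_1\zeta_2=\mathbf e(s/q)+o(1)$. Taking $V$ empty shows that $\zeta_1\zeta_2=1+o(1)$. Consequently, there is $\varepsilon=o(1)$ such that, for every $V$, the residue $\chi(\sigma(V))$ has a representative in $[-\varepsilon n,\,|V|+\varepsilon n]$.

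For a term $g$ of $B'$, let $x_g\in[-\varepsilon n,1+\varepsilon n]$ be the representative of $\chi(g)$. We claim that
$$-\varepsilon n\le\sum_{g\in V}x_g\le|V|+\varepsilon n \tag{5}$$
for every subsequence $V$ of $B'$. By induction on $|V|$, the sum lies in $[-2\varepsilon n,|V|+2\varepsilon n]$. This interval has length less than $n$, so the sum is the representative found above. This proves (5).

By (5), at most $\varepsilon n$ terms of $B'$ have $x_g\ge2$, and at most $\varepsilon n$ have $x_g<0$. Since $\chi$ is injective on $H$, a block contained in $\ker\chi$ would be a tiny zero-sum sequence. Lemma 5.1 thus shows that at most $6m\tau(q)=o(n)$ terms have $x_g=0$.

Hence $n/4-o(n)$ terms of $B'$ have $x_g=1$. For large $q$ there are at least $2m$ of them, and we let $P$ consist of $2m$ of these terms. ∎

## 6. Proof of the main theorem

The first lemma is where $\mathsf t(C_m^2)$ enters exactly. It rounds terms of arbitrary order into the subgroup $G_m\simeq C_m^2$.

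**Lemma 6.1.** *Let $g\in G$ have order $n$. Every sequence over $G$ of length $\mathsf t(C_m^2)-m+1$ has a non-empty subsequence $U$ such that $\sigma(U)=xg$ for an integer $x$ with $w(U)\le x\le n$.*

*Proof.* Write $G=A\oplus\langle g\rangle$ with $A\simeq C_m$. Let $y=a+bg$ be a term of the sequence, with $a\in A$ and $b\in\mathbb Z$, and put $d=\gcd(\operatorname{ord}(y),m)$. Then $da=0$, and $w(y)=n/\operatorname{ord}(y)$ divides both $b$ and $n/d$.

Let $j_y\ge0$ be minimal such that $n/d$ divides $b+j_y$. Then $j_y\le n/d-w(y)$. The element $y'=y+j_yg$ satisfies $dy'=0$. So $y'\in G_m$, and
$$w(y)+j_y\le n/d\le w(y').$$

To the terms $y'$, adjoin $m-1$ copies of the element $qg\in G_m$, which has order $m$ and weight $q$. We obtain $\mathsf t(C_m^2)$ terms of $G_m$, so there is a tiny zero-sum subsequence. It consists of $c$ copies of $qg$ and of the terms $y'$ with $y$ in some subsequence $U$. Since $c<m$, the subsequence $U$ is not empty.

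With $J=cq+\sum_{y\in U}j_y$, we have $\sigma(U)+Jg=0$ and $w(U)+J\le n$. We take $x=n-J$. ∎

The second lemma shows that terms with $\chi=1$ can stand in for copies of a single element. The argument is the one introduced by Gao in [10].

**Lemma 6.2.** *Let $\chi:G\to\mathbb Z/n\mathbb Z$ be a homomorphism, and let $P$ be a non-empty sequence all of whose terms satisfy $\chi=1$. There are a term $g$ and a subsequence $P_0$ of $P$, with $|P_0|\ge|P|-m+1$, such that for every $j\in[0,|P_0|]$ some subsequence of $P_0$ has length $j$ and sum $jg$.*

*Proof.* Let $g$ be a term of maximal multiplicity $\mu$. For the terms $y\ne g$, the differences $y-g$ are non-zero elements of $\ker\chi$, which has order $m$.

Any $m$ of these differences contain a non-empty zero-sum subsequence of length at most $\mu$. To see this, split them into $\mu$ sets $A_1,\dots,A_\mu$, each without repetitions. Scherk's theorem [19] states that $|X+Y|\ge|X|+|Y|-1$ whenever $0\in X\cap Y$ and $0$ has only the trivial representation in $X+Y$. If there were no such subsequence, it would give $\left|\sum_i(A_i\cup\{0\})\right|\ge m+1$, which is impossible.

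We can therefore cover all but at most $m-1$ of the terms $y\neq g$ by disjoint subsequences $V_i$ with $|V_i|\le\mu$ and $\sigma(V_i)=|V_i|g$. Let $P_0$ consist of the $V_i$ and the $\mu$ copies of $g$. Every $j\le|P_0|$ is the total length of some initial segment of the $V_i$ and at most $\mu$ copies of $g$. ∎

The next proposition places no restriction on $q$.

**Proposition 6.3.** *Let $g\in G$ have order $n$, and let $M$ be an integer with $n/2\le M<n$. Let $S$ be a sequence over $G$ with $|S|\ge\mathsf t(C_m^2)+n-m$. Suppose that $S$ has a subsequence $F$ with $|F|\le M$ such that, for every integer $J\in[0,M]$, some subsequence of $F$ has sum $Jg$ and weight at most $J$. Then $S$ has a tiny zero-sum subsequence.*

*Proof.* Apply Lemma 6.1 repeatedly to $SF^{-1}$, until at most $\mathsf t(C_m^2)-m$ terms remain. We obtain disjoint subsequences $U_i$ with $\sigma(U_i)=x_ig$ and $w(U_i)\le x_i\le n$. They satisfy
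$$\sum_i x_i\ge\sum_i|U_i|\ge|S|-M-\bigl(\mathsf t(C_m^2)-m\bigr)\ge n-M .$$
By $(\ast)$, some of the $x_i$ add up to a number $x\in[n-M,n]$. To the corresponding $U_i$, adjoin a subsequence of $F$ with sum $(n-x)g$ and weight at most $n-x$. The result is a non-empty zero-sum subsequence of weight at most $n$. ∎

*Proof of Theorem 2.1.* For $m=1$ this is the Kleitman–Lemke theorem, so let $m\ge2$. Let $K$ be as in Theorem 5.3. Suppose that $S$ has length $\mathsf t(C_m^2)+n-m\ge n$ and no tiny zero-sum subsequence.

Take $h$, $\chi$, the $R_i$ and $P$ from Theorem 5.3, and then $g$ and $P_0$ from Lemma 6.2. All terms of $P$ have order $n$, and hence weight $1$. Since $\chi$ is injective on $H$ and $\chi(mg)=m=\chi(h)$, we have $h=mg$.

Put
$$F=P_0R_1\cdots R_{\lceil q/2\rceil},\qquad M=m\lceil q/2\rceil+|P_0| .$$
Then $|F|\le M$. Moreover $n/2\le M<n$, because $|P_0|\le2m$ and $q\ge6$.

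As $|P_0|\ge m-1$, every integer $J\in[0,M]$ can be written as $J=im+j$ with $0\le i\le\lceil q/2\rceil$ and $0\le j\le|P_0|$. Then $R_1\cdots R_i$, together with a suitable subsequence of $P_0$ of length $j$, has sum $Jg$ and weight at most $J$. Proposition 6.3 now gives a tiny zero-sum subsequence of $S$, a contradiction. ∎

For the corollary, we need the case $n=m$. The following statement is close to the results on $C_m^2$ mentioned in Section 1, and we claim no novelty for it.

**Proposition 6.4.** *If $\sum_{p\mid m}1/p\le1$, then $\mathsf t(C_m^2)=3m-2$.*

*Proof.* By (1), only the upper bound is needed. We use induction on $m$, the case $m=1$ being trivial.

Let $S$ be a sequence of length $3m-2$ over $E=C_m^2$, and let $\ell$ be the number of its terms of order less than $m$. Each such term lies in $pE$ for some prime $p\mid m$. By the hypothesis on $m$, there is a prime $p\mid m$ for which $pE$ contains at least $\ell/p$ terms.

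Since $\eta(E/pE)=3p-2$, the terms of order $m$ contain at least $(3m-2-\ell-(3p-3))/p$ disjoint non-empty subsequences of length at most $p$ with sum in $pE$. Each has cross number at most $p/m$.

Counting also the single terms lying in $pE$, we obtain more than $3m/p-3$ disjoint subsequences $U$ with $\sigma(U)\in pE$ and $\mathsf k(U)\le1/\operatorname{ord}(\sigma(U))$. The induction hypothesis, applied to their sums in $pE\simeq C_{m/p}^2$, gives a tiny zero-sum subsequence of $S$. ∎

*Proof of Corollary 2.2.* If $\mathsf t(C_m^2)=3m-2$, then Theorem 2.1 gives $\mathsf t(C_m\oplus C_n)\le2m+n-2$, and (1) gives the reverse inequality. The last assertion follows from Proposition 6.4. ∎

## 7. A few concluding remarks

Two cases of Conjecture 1 are not settled here.

- The groups $C_m\oplus C_m$ with $\sum_{p\mid m}1/p>1$. By Theorem 2.1, a proof for such an $m$ would extend to all $n\ge Km$. Unconditionally, Theorems 1.1 and 2.1 give $\mathsf t(C_m\oplus C_n)\le n+5m-5$ for every $m$ and all $n\ge Km$.
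- The finitely many ratios $2\le n/m<K$. The size of $n/m$ is used essentially only in Theorem 5.3. Indeed, Lemma 6.2 and Proposition 6.3 show, for any ratio, that a sequence of length $\mathsf t(C_m^2)+n-m$ has a tiny zero-sum subsequence as soon as some homomorphism $\chi:G\to\mathbb Z/n\mathbb Z$ takes the value $1$ on at least $n/2+m$ of its terms.

Our counterexamples to Conjecture 2 come from a subgroup $C_3^r$ whose constant $\eta$ exceeds that of the whole group. We do not know whether this can happen in odd exponent. It would be interesting to decide whether $\mathsf t(C_n^r)=\eta(C_n^r)$ holds for all $r$ when $n$ is a prime power, and whether it fails in high rank for every other $n$.

## References

1. N. Alon and M. Dubiner, *A lattice point problem and additive number theory*, Combinatorica **15** (1995), 301–309.
2. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi and M. Sudan, *Linearity testing in characteristic two*, IEEE Trans. Inform. Theory **42** (1996), 1781–1795.
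3. K. Bhowmick, *Cyclic fibers and exponential lower bounds for Erdős–Ginzburg–Ziv constants*, arXiv:2611.15210.
4. J. D. Bovey, P. Erdős and I. Niven, *Conditions for a zero sum modulo $n$*, Canad. Math. Bull. **18** (1975), 27–29.
5. F. Chung, *Pebbling in hypercubes*, SIAM J. Discrete Math. **2** (1989), 467–472.
6. T. Coulhon and L. Saloff-Coste, *Isopérimétrie pour les groupes et les variétés*, Rev. Mat. Iberoamericana **9** (1993), 293–314.
7. C. Elsholtz, *Lower bounds for multidimensional zero sums*, Combinatorica **24** (2004), 351–358.
8. C. Elsholtz, *The Erdős–Ginzburg–Ziv constant of $C_n^r$ for even $n$: rigid sequences, products, and growth beyond Harborth's bound*, arXiv:2610.35819.
9. Y. Fan, W. Gao, J. Peng, L. Wang and Q. Zhong, *Remarks on tiny zero-sum sequences*, Integers **13** (2013).
10. W. Gao, *A combinatorial problem on finite abelian groups*, J. Number Theory **58** (1996), 100–103.
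11. W. Gao, W. Hui, X. Li, X. Qin and Q. Yin, *Tiny zero-sum sequences over some special groups*, Open Math. **18** (2020).
12. A. Geroldinger, *On a conjecture of Kleitman and Lemke*, J. Number Theory **44** (1993), 60–65.
13. A. Geroldinger and F. Halter-Koch, *Non-unique factorizations. Algebraic, combinatorial and analytic theory*, Chapman & Hall/CRC (2006).
14. B. Girard, *On a combinatorial problem of Erdős, Kleitman and Lemke*, Adv. Math. **231** (2012); arXiv:1010.5042.
15. D. Han and H. Zhang, *On the Erdős–Ginzburg–Ziv problem for $\mathbb Z_n^r$*, arXiv:2610.40095.
16. P. Lemke and D. Kleitman, *An addition theorem on the integers modulo $n$*, J. Number Theory **31** (1989), 335–345.
17. J. E. Olson, *Sums of sets of group elements*, Acta Arith. **28** (1975), 147–156.
18. S. Savchev and F. Chen, *Long zero-free sequences in finite cyclic groups*, Discrete Math. **307** (2007), 2671–2679.
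19. P. Scherk, *Distinct elements in a set of sums*, Amer. Math. Monthly **62** (1955), 46–47.
20. Q. Zhong, *On an inverse problem of Erdős, Kleitman, and Lemke*, arXiv:2002.11811.
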